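\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Minimax R\'enyi Redundancy]{Minimax R\'enyi Redundancy\\ and the Critical Sobolev Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The minimax R\'enyi redundancy of order $\alpha$ is a risk-sensitive measure of the cost of universal coding. Yagli, Altu\u{g} and Verd\'u determined it, up to a vanishing term, for the class of all memoryless sources on a finite alphabet. In this paper, we obtain the expansion for general $d$-parameter families and find the exact moment condition that it requires: the score should have a bounded moment of order $\max\{2, d(1-1/\alpha)\}$. For $d \geq 3$, bounded Fisher information therefore suffices precisely up to and including the order $\alpha = d/(d-2)$. Beyond the critical order the redundancy can be infinite, or it can be finite and exceed any prescribed sublinear rate infinitely often. The proof writes the redundancy as a mixed norm and controls it by a Sobolev inequality that holds uniformly over all priors. It needs no second derivatives and allows the Fisher information to degenerate. We also obtain the expansion for stationary Markov and hidden Markov sources on their whole parameter spaces.
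\end{abstract}

\keywords{R\'enyi divergence, R\'enyi capacity, universal coding, Jeffreys prior, Sobolev inequality, local asymptotic normality, hidden Markov model.}

\maketitle

\section{Introduction}

\subsection{Background}
A basic problem in information theory and statistics is to approximate all members of a parametric family by a single distribution. Let $\Theta \subset \R^d$ be compact, and let $p_{n,\theta}$ be the density of the first $n$ observations from a source with parameter $\theta \in \Theta$. For $\alpha \in (0,\infty)\setminus\{1\}$, the {\it R\'enyi divergence} between two densities with respect to a measure $\nu$ is
\[
{\bf D}_\alpha(p\|q) = \frac{1}{\alpha-1}\log\int p^\alpha q^{1-\alpha}\dd\nu,
\]
and the {\it minimax R\'enyi redundancy} of the family is
\begin{equation}\label{eqn:redundancy}
{\bf R}_{\alpha,n} = \inf_q \sup_{\theta\in\Theta} {\bf D}_\alpha(p_{n,\theta}\|q).
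\end{equation}
This quantity arises in coding with an exponential cost and in guessing \cite{C65,S07}. It also equals the R\'enyi capacity of the channel from the parameter to the data \cite{N19}.

The limiting orders $\alpha=1$ and $\alpha=\infty$ give the minimax redundancy and the minimax regret. Let $I(\theta)$ be the Fisher information and let $J=\int_\Theta\sqrt{\det I(\theta)}\dd\theta$ be the {\it Jeffreys integral}. For sufficiently regular families, these two quantities are respectively
\[
\frac d2\log\frac{n}{2\pi e}+\log J+o(1) \quad\text{and}\quad \frac d2\log\frac{n}{2\pi}+\log J+o(1).
\]
The first formula is due to Clarke and Barron \cite{CB94} and the second to Rissanen \cite{R96}. See \cite{XB97,XB00} for the full simplex, \cite{A99,JS04,TKB13} for Markov sources, and \cite{TB24} for a recent treatment of smooth families.

Less is known at the other orders. For the class of all memoryless sources on $d+1$ symbols and $\alpha>1$, Merhav \cite{M11} found the leading term, and Yagli, Altu\u{g} and Verd\'u \cite{YAV18} proved that
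\begin{equation}\label{eqn:expansion}
{\bf R}_{\alpha,n} = \frac d2\log\frac{n}{2\pi}+\log J-\frac d2\,\frac{\log\alpha}{\alpha-1}+o(1).
\end{equation}
Their argument uses the method of types and explicit Dirichlet integrals. In work on universal channel coding, Hayashi \cite{H19} gave a R\'enyi counterpart of the Clarke--Barron expansion for Bayes mixtures. To our knowledge, the validity of \eqref{eqn:expansion} for general parametric families and for sources with memory has remained open.

When $\alpha>1$ there is an obstruction that does not occur on finite alphabets. The divergence is then an exponential moment of the excess code length, so rare but very informative observations may dominate it. As we will see, \eqref{eqn:expansion} can fail for a family that is smooth in $\theta$ and has constant Fisher information. Part of the problem is thus to find the right hypothesis.

\subsection{Outline}
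We show that the range of validity of \eqref{eqn:expansion} is given by a Sobolev exponent. For a memoryless source, suppose that $\theta\mapsto p_\theta^{1/r}$ is Lipschitz with values in $L^r$, where $r\geq2$. For a smooth family this says that the score has a bounded $r$-th moment. Our main result, Theorem \ref{thm:iid}, states that \eqref{eqn:expansion} holds if almost every parameter is identifiable and
\begin{equation}\label{eqn:threshold}
d\left(1-\frac1\alpha\right)\leq r.
\end{equation}
For $\alpha>1$ this is the condition for the local embedding of $W^{1,r}$ into $L^{\alpha r}$ in dimension $d$. Proposition \ref{prop:infinite} and Theorem \ref{thm:growth} show that it cannot be weakened.

In Section \ref{sec:norm} we express the redundancy as a mixed norm and prove a Sobolev inequality for this norm. In Section \ref{sec:limit} we combine the inequality with local asymptotic normality to prove a general limit theorem. Regularity is needed only at almost every parameter, together with a crude bound on small cubes, so boundaries and singular points require no separate asymptotic analysis. Section \ref{sec:iid} treats memoryless sources and the sharpness of \eqref{eqn:threshold}. Section \ref{sec:markov} treats Markov and hidden Markov sources, and Section \ref{sec:conclusion} concludes.

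\section{R\'enyi redundancy as a mixed norm}\label{sec:norm}

\subsection{Review of R\'enyi capacity}
Throughout the paper $\alpha\in(0,\infty)\setminus\{1\}$, and we write
\[
\beta=1-\frac1\alpha,\qquad c_\alpha=\left(2\pi\alpha^{1/(\alpha-1)}\right)^{d/2}.
\]
Reference measures are $\sigma$-finite and their $\sigma$-fields are countably generated. The Lebesgue measure of $A\subset\R^d$ is $|A|$, cubes are parallel to the axes, and $C$ is a constant whose value may change from line to line.

For a family $\mathcal P=\{p_\theta\}$ of densities, let ${\bf R}_\alpha(\mathcal P)=\inf_q\sup_\theta{\bf D}_\alpha(p_\theta\|q)$ and ${\bf K}_\alpha(\mathcal P)=\exp{\bf R}_\alpha(\mathcal P)$, with ${\bf K}_\alpha(\emptyset)=0$. Both are non-decreasing in $\alpha$ and do not increase under processing of the data \cite{VH14}. We also have
\begin{equation}\label{eqn:union}
{\bf K}_\alpha(\mathcal P_1\cup\dots\cup\mathcal P_k)\leq\sum_{i=1}^k{\bf K}_\alpha(\mathcal P_i).
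\end{equation}
Indeed, if $q=\sum_i t_iq_i$ then ${\bf D}_\alpha(p\|q)\leq{\bf D}_\alpha(p\|q_i)-\log t_i$. Take $q_i$ nearly optimal for $\mathcal P_i$ and $t_i$ proportional to ${\bf K}_\alpha(\mathcal P_i)$.

Given a prior $w$, consider the normalized power mean
\[
q_w=e^{-\varphi_\alpha(w)}\left(\int p_\theta^\alpha\dd w\right)^{1/\alpha},\qquad
\varphi_\alpha(w)=\log\int\left(\int p_\theta^\alpha\dd w\right)^{1/\alpha}\dd\nu.
\]
We call $\varphi_\alpha$ the {\it divisive potential}, as in \cite{WZ22}. When it is finite, substitution gives Sibson's identity \cite{S69}:
\[
\frac1{\alpha-1}\log\int e^{(\alpha-1){\bf D}_\alpha(p_\theta\|q)}\dd w=\frac{\varphi_\alpha(w)}{\beta}+{\bf D}_\alpha(q_w\|q).
\]
From this, or directly from H\"older's inequality, every prior satisfies
\begin{equation}\label{eqn:weak}
{\bf R}_\alpha(\mathcal P)\geq\varphi_\alpha(w)/\beta.
\end{equation}
We will use the following converse, which holds for an arbitrary family.

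\begin{theorem}[Redundancy equals capacity {\cite[Theorem 1]{N19}}]\label{thm:capacity}
We have ${\bf R}_\alpha(\mathcal P)=\sup_w\varphi_\alpha(w)/\beta$, where $w$ ranges over the finitely supported priors.
\end{theorem}

\subsection{A Sobolev inequality for arbitrary priors}
In this subsection $\alpha>1$, $2\leq r<\infty$, and $B\subset\R^d$ is a closed cube. We write $\|\cdot\|_r$ for the norm of $L^r(\nu)$.

\begin{definition}[Capacity norm]
For $f:B\to L^r(\nu)$, let
\[
\|f\|_{\alpha,r}=\sup_w\left\|\left(\int|f(h)|^{\alpha r}\dd w(h)\right)^{1/(\alpha r)}\right\|_r,
\]
where $w$ ranges over the finitely supported probability measures on $B$.
\end{definition}

This quantity satisfies the triangle inequality, and Theorem \ref{thm:capacity} becomes
\begin{equation}\label{eqn:norm}
{\bf K}_\alpha(\{p_h\}_{h\in B})^\beta=\|p^{1/r}\|_{\alpha,r}^r.
\end{equation}

A Lipschitz map $f:B\to L^r(\nu)$ is Fr\'echet differentiable almost everywhere \cite[Chapter 6]{BL00}. Choose jointly measurable versions of $f$ and $\nabla f$. Integration by parts against a countable dense family of test functions shows that, for $\nu$-almost every $x$, the function $f(\cdot)(x)$ belongs to $W^{1,r}(B)$ and has weak gradient $\nabla f(\cdot)(x)$.

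The usual Sobolev inequality handles the uniform prior. To reach all priors we use a Calder\'on--Zygmund decomposition, a familiar device in the theory of weighted Poincar\'e inequalities (see e.g.\ \cite{PR19}).

\begin{theorem}[Sobolev inequality for the capacity norm]\label{thm:sobolev}
Suppose $d\beta\leq r$. Let $f:B\to L^r(\nu)$ be $L$-Lipschitz and put $\varepsilon^r=\int_B\|\nabla f(h)\|_r^r\dd h$. Then
\begin{equation}\label{eqn:sobolev}
\|f\|_{\alpha,r}\leq\sup_{h\in B}\|f(h)\|_r+CL^{1-\beta}\varepsilon^\beta,
\end{equation}
where $C$ depends only on $d$, $\alpha$, $r$ and the side length of $B$.
\end{theorem}

\begin{proof}
After rescaling we may take $B=[0,1]^d$. Fix a finitely supported $w$. By continuity of $f$, we may assume that its atoms lie in $[0,1)^d$. For $m\geq0$, let $\mathcal Q_m$ consist of the maximal half-open dyadic cubes $Q\subset[0,1)^d$ with $w(Q)\geq2^{dm}|Q|$, and let $\Omega_m$ be their union. Then $\mathcal Q_0=\{[0,1)^d\}$ and $|\Omega_m|\leq2^{-dm}$. By maximality,
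\begin{equation}\label{eqn:stopping}
w(Q)\leq2^{d(m+1)}|Q|,\qquad Q\in\mathcal Q_m.
\end{equation}
Each atom $h$ lies in a unique $Q_m(h)\in\mathcal Q_m$, and these cubes decrease to $h$. Writing $f_Q$ for the Lebesgue average of $f$ on $Q$, we have in $L^r(\nu)$
\[
f(h)=f_B+\sum_{m\geq0}u_m(h),\qquad u_m(h)=f_{Q_{m+1}(h)}-f_{Q_m(h)}.
\]

Since $\frac1r-\frac1{\alpha r}=\frac\beta r\leq\frac1d$, the Sobolev--Poincar\'e inequality gives, $\nu$-almost everywhere,
\[
\int_Q|f-f_Q|^{\alpha r}\dd h\leq C\left(\int_Q|\nabla f|^r\dd h\right)^\alpha,
\]
with one constant for all cubes of side at most $1$. By \eqref{eqn:stopping} and Jensen's inequality,
\begin{align*}
\int|u_m|^{\alpha r}\dd w&=\sum_{Q\in\mathcal Q_m}\ \sum_{Q'\in\mathcal Q_{m+1},\,Q'\subset Q}w(Q')\,|f_{Q'}-f_Q|^{\alpha r}\\
&\leq2^{d(m+2)}\sum_{Q\in\mathcal Q_m}\int_Q|f-f_Q|^{\alpha r}\dd h
\leq C2^{dm}\left(\int_{\Omega_m}|\nabla f|^r\dd h\right)^\alpha.
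\end{align*}
Raise this to the power $1/\alpha=1-\beta$ and integrate with respect to $\nu$. Since $\int_{\Omega_m}\|\nabla f\|_r^r\dd h\leq\min\{CL^r2^{-dm},\varepsilon^r\}$, we get
\[
\left\|\left(\int|u_m|^{\alpha r}\dd w\right)^{1/(\alpha r)}\right\|_r\leq C\min\left\{L\,2^{-dm\beta/r},\ \varepsilon\,2^{dm(1-\beta)/r}\right\}.
\]
Use the second bound when $2^{dm/r}\leq L/\varepsilon$ and the first otherwise. Both geometric series are at most $CL^{1-\beta}\varepsilon^\beta$, and the constant does not depend on $w$.
\end{proof}

\begin{remark}
Moments of increments of $p^{1/r}$, with $r>d$, are used by Ibragimov and Has'minskii \cite{IH81} to bound suprema of likelihood ratios. At order one, Efroimovich \cite{E79} bounded mutual information by Fisher information. In Theorem \ref{thm:sobolev} the exponent $r$ may be smaller than $d$, and the factor $\varepsilon^\beta$ allows us to pass to the limit even when $d\beta=r$.
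\end{remark}

\section{A limit theorem for the R\'enyi redundancy}\label{sec:limit}

\subsection{Regularity conditions and statement}
Let $p_{n,\theta}$, $\theta\in U$, be jointly measurable densities with respect to $\nu_n$. Here $U\subset\R^d$ is a Borel set containing the compact set $\Theta$, and almost every point of $\Theta$ is interior to $U$. For $A\subset\R^d$ put
\[
{\bf K}_n(A)={\bf K}_\alpha(\{p_{n,\theta}:\theta\in A\cap\Theta\}).
\]

\begin{assumption}[Regularity conditions]\label{ass:main}
The following hold for some $r\geq\max\{2,d\beta\}$.
\begin{enumerate}
\item[(A1)] There is $C_0<\infty$ such that, for all large $n$, ${\bf K}_n(Q)\leq C_0$ for every cube $Q$ of side $n^{-1/2}$.
\item[(A2)] For almost every $\theta\in\Theta$ and every $h\in\R^d$, we have under $p_{n,\theta}$
\[
\log\frac{p_{n,\theta+h/\sqrt n}}{p_{n,\theta}}=h\cdot\Delta_n-\frac12h^\top I(\theta)h+o_P(1),\qquad\Delta_n\Rightarrow N(0,I(\theta)).
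\]
Here $\Delta_n$ is jointly measurable in $\theta$ and the data, and $I(\theta)$ is measurable and may be singular.
\item[(A3)] For almost every $\theta\in\Theta$ and every cube $B$, the maps $f_n(h)=p_{n,\theta+h/\sqrt n}^{1/r}$ from $B$ to $L^r(\nu_n)$ have a common Lipschitz constant for large $n$, and
\[
\lim_{N\to\infty}\limsup_{n\to\infty}\int_B\int_{\{|\nabla f_n|>Nf_n\}}|\nabla f_n|^r\dd\nu_n\dd h=0.
\]
\item[(A4)] For every $\delta>0$ there are estimators $\hat\theta_n$ such that
\begin{equation}\label{eqn:estimator}
\sup_n\E_\theta|\sqrt n(\hat\theta_n-\theta)|^b<\infty\quad\text{for all }b>0,
\end{equation}
for all $\theta\in\Theta$ with $\det I(\theta)>0$ outside a set of measure at most $\delta$.
\end{enumerate}
\end{assumption}

\begin{theorem}[Limit theorem]\label{thm:limit}
Under Assumption \ref{ass:main} we have $J<\infty$ and
\[
\lim_{n\to\infty}n^{-d/2}{\bf K}_n(\Theta)=J/c_\alpha.
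\]
In particular, \eqref{eqn:expansion} holds whenever $J>0$.
\end{theorem}

The proof occupies the rest of this section. At a point $\theta$ where (A2) holds, we abbreviate $p_h=p_{n,\theta+h/\sqrt n}$ and let $\PP_h$ and $\E_h$ be the corresponding probability and expectation. Put
\[
Z_n(h)=p_h/p_0,\qquad Z_n^*(h)=\exp\left(h\cdot\Delta_n-\tfrac12h^\top Ih\right).
\]
For $a>0$ and $\Delta\sim N(0,I)$, define
\[
V_a=\int_{[-a,a]^d}e^{u\cdot\Delta-\frac12u^\top Iu}\dd u,\qquad\kappa_a(\theta)=\left(\E V_a^{1-\alpha}\right)^{1/(\alpha-1)}.
\]
Averaging the integrand at $u$ and $-u$ shows that $V_a\geq v_a$, where $v_a>0$ is its value at $\Delta=0$. As $a\to\infty$, $V_a$ increases to $\infty$ if $I$ is singular, and otherwise to $(2\pi)^{d/2}(\det I)^{-1/2}e^{\chi^2/2}$, where $\chi^2=\Delta^\top I^{-1}\Delta$. Since $\E e^{(1-\alpha)\chi^2/2}=\alpha^{-d/2}$, monotone or bounded convergence gives in both cases
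\begin{equation}\label{eqn:kappa}
\lim_{a\to\infty}\kappa_a(\theta)=\sqrt{\det I(\theta)}/c_\alpha.
\end{equation}
The following standard consequences of (A2) are proved in the Appendix.

\begin{lemma}\label{lem:lan}
Suppose (A2) holds at $\theta$.
\begin{enumerate}
\item[(i)] For every cube $A$, $\int_A|Z_n-Z_n^*|\dd h\to0$ in $\PP_0$-probability.
\item[(ii)] For every $h$, the law of $V_{n,h}=p_h^{-1}\int_{[-a,a]^d}p_{h+u}\dd u$ under $\PP_h$ converges to that of $V_a$.
\end{enumerate}
\end{lemma}

\subsection{The upper bound}
We first bound the redundancy of a small cube.

\begin{proposition}\label{prop:local}
Suppose (A2) and (A3) hold at $\theta$. Let $B$ be a closed cube and let $B'=B+[-a,a]^d$. Then
\[
\limsup_{n\to\infty}{\bf K}_\alpha(\{p_h\}_{h\in B})\leq|B'|\,\kappa_a(\theta).
\]
\end{proposition}

\begin{proof}
Let $q=|B'|^{-1}\int_{B'}p_u\dd u$. For $h\in B$ we have, $\PP_h$-almost surely,
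\begin{equation}\label{eqn:ratio}
q/p_h\geq V_{n,h}/|B'|.
\end{equation}
Let $L$ be the Lipschitz constant in (A3). By H\"older's inequality,
\begin{equation}\label{eqn:equi}
\|p_h-p_{h'}\|_1\leq2rL|h-h'|,\qquad h,h'\in B.
\end{equation}

Suppose first that $\alpha<1$. By \eqref{eqn:ratio}, Lemma \ref{lem:lan}(ii) and Fatou's lemma,
\[
\liminf_{n\to\infty}\int p_h^\alpha q^{1-\alpha}\dd\nu_n\geq(|B'|\kappa_a)^{\alpha-1}.
\]
Replacing $h$ by $h'$ changes the integral by at most $\|p_h-p_{h'}\|_1^\alpha$. By \eqref{eqn:equi} the bound is therefore uniform on $B$, which proves the claim.

Now let $\alpha>1$. Put $M=2|B'|/v_a$ and $\bar p_h=\min\{p_h,Mq\}$. By \eqref{eqn:ratio} and Lemma \ref{lem:lan}(ii), for each $h\in B$,
\begin{align}
\int(p_h-\bar p_h)\dd\nu_n&\leq\PP_h(p_h>Mq)\leq\PP_h(V_{n,h}\leq v_a/2)\to0,\label{eqn:tail}\\
\int\bar p_h^\alpha q^{1-\alpha}\dd\nu_n&\leq\E_h\min\{|B'|/V_{n,h},M\}^{\alpha-1}\to(|B'|\kappa_a)^{\alpha-1}.\label{eqn:bulk}
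\end{align}
The two integrals on the left are Lipschitz functions of $p_h\in L^1$, with constants $1$ and $\alpha M^{\alpha-1}$. By \eqref{eqn:equi}, their limiting bounds hold uniformly on $B$. For every prior $w$, H\"older's inequality gives
\[
\int\left(\int\bar p_h^\alpha\dd w\right)^{1/\alpha}\dd\nu_n\leq\left(\iint\bar p_h^\alpha q^{1-\alpha}\dd\nu_n\dd w\right)^{1/\alpha}.
\]
Hence \eqref{eqn:bulk} yields $\limsup_n\|\bar p^{1/r}\|_{\alpha,r}^r\leq(|B'|\kappa_a)^\beta$.

It remains to control the difference
\[
g_n(h)=p_h^{1/r}-\bar p_h^{1/r}=\left(f_n(h)-(Mq)^{1/r}\right)_+.
\]
This map is $L$-Lipschitz. Since $g_n(h)^r\leq p_h-\bar p_h$, we have $\sup_h\|g_n(h)\|_r\to0$. Moreover $\nabla g_n=\nabla f_n\,{\bf 1}_{\{p_h>Mq\}}$ almost everywhere, so for every $N$,
\[
\int_B\|\nabla g_n\|_r^r\dd h\leq N^r\int_B\PP_h(p_h>Mq)\dd h+\int_B\int_{\{|\nabla f_n|>Nf_n\}}|\nabla f_n|^r\dd\nu_n\dd h.
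\]
By \eqref{eqn:tail} and (A3) the left side tends to $0$. Theorem \ref{thm:sobolev} now gives $\|g_n\|_{\alpha,r}\to0$, and the claim follows from \eqref{eqn:norm} and the triangle inequality.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:limit}]
Fix a positive integer $T$ and let $k_n(\theta)={\bf K}_n(\theta+n^{-1/2}(-1,T)^d)$ for $\theta\in\R^d$. Since the cube is open, Theorem \ref{thm:capacity} shows that $k_n$ is lower semicontinuous. For any $u$, the cubes based at the points of $u+Tn^{-1/2}\mathbb Z^d$ cover $\R^d$. Apply \eqref{eqn:union} to this covering and average over $u\in[0,Tn^{-1/2})^d$ to get
\[
n^{-d/2}{\bf K}_n(\Theta)\leq T^{-d}\int_{\R^d}k_n(\theta)\dd\theta.
\]
By (A1) and \eqref{eqn:union} we have $k_n\leq C_0(T+1)^d$. Also, $k_n$ vanishes outside a neighborhood of $\Theta$ that shrinks to $\Theta$. The reverse Fatou lemma and Proposition \ref{prop:local} give
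\[
\limsup_{n\to\infty}n^{-d/2}{\bf K}_n(\Theta)\leq T^{-d}\int_\Theta\min\left\{C_0(T+1)^d,\ (T+1+2a)^d\kappa_a(\theta)\right\}\dd\theta.
\]
Let $T\to\infty$ and then $a\to\infty$. By dominated convergence and \eqref{eqn:kappa}, the limit superior is at most $\min\{C_0|\Theta|,J/c_\alpha\}$.
\end{proof}

\subsection{The lower bound}
Here we evaluate the divisive potential at a truncated Jeffreys prior. The first step adapts the usual proof of the Bernstein--von Mises theorem \cite[Chapter 10]{V98}.

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:limit}]
We may assume $J>0$. Fix $b\geq1$ with $b\alpha>d(1-\alpha)$, and take estimators as in (A4). For $N\geq1$, let $G$ be the set of $\theta\in\Theta$ at which the eigenvalues of $I(\theta)$ lie in $[N^{-1},N]$ and $\sup_n\E_\theta|\sqrt n(\hat\theta_n-\theta)|^{2b}\leq N$. Put $J_G=\int_G\sqrt{\det I}\dd\theta$. The supremum of $J_G$ over all choices of $\delta$ and $N$ is $J$. It therefore suffices to show, when $J_G>0$, that
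\begin{equation}\label{eqn:lower}
\liminf_{n\to\infty}n^{-d/2}{\bf K}_n(\Theta)\geq J_G/c_\alpha.
\end{equation}
Together with the upper bound, this also proves that $J<\infty$.

Let $\theta$ have the density $w={\bf 1}_G\sqrt{\det I}/J_G$ and let the data have density $p_{n,\theta}$. Below, $\E$ and $o_P$ refer to this joint law. Set $w_n(h)=w(\theta+h/\sqrt n)$. If $\theta'$ is drawn from the posterior, then $\sqrt n(\theta'-\theta)$ has conditional density
\[
\pi_n(h)=\frac{Z_n(h)w_n(h)}{\int Z_nw_n\dd u}.
\]
Since $\theta$ and $\theta'$ have the same joint law with the data,
\begin{equation}\label{eqn:moment}
\E\int|h|^{2b}\pi_n(h)\dd h\leq4^bN.
\end{equation}
Let $\gamma_n$ be the density of $N(I^{-1}\Delta_n,I^{-1})$, which is proportional to $Z_n^*$. We claim that
\begin{equation}\label{eqn:bvm}
\E\int|\pi_n-\gamma_n|\dd h\to0.
\end{equation}
Let $A=[-a,a]^d$. Almost every $\theta\in G$ is a Lebesgue point of $w$, and $\E_0Z_n(h)\leq1$. Hence Lemma \ref{lem:lan}(i) gives $\int_A|Z_nw_n-w(\theta)Z_n^*|\dd h=o_P(1)$. As $\int_AZ_n^*\dd h\geq v_a$, the $L^1$ distance between $\pi_n$ and $\gamma_n$, each conditioned on $A$, is $o_P(1)$. By \eqref{eqn:moment} and the tightness of $\Delta_n$, the expected masses outside $A$ are uniformly small when $a$ is large. This proves \eqref{eqn:bvm}.

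The Lebesgue point property, the tightness of $\Delta_n$ and the boundedness of $w$ also give, for each $t>0$,
\begin{equation}\label{eqn:prior}
\int\gamma_n^\alpha w_n^t\dd h=w(\theta)^t\int\gamma_n^\alpha\dd h+o_P(1).
\end{equation}
A Gaussian integral shows that
\[
w(\theta)^{1-\alpha}\int\gamma_n^\alpha\dd h=(J_G/c_\alpha)^{\alpha-1}=:y.
\]
Finally, Bayes' formula and the substitution $\theta'=\theta+h/\sqrt n$ give
\begin{equation}\label{eqn:potential}
e^{\varphi_\alpha(w)}=n^{d\beta/2}\,\E Y_n^{1/\alpha},\qquad Y_n=\int_{\{w_n>0\}}\pi_n^\alpha w_n^{1-\alpha}\dd h.
\end{equation}

Suppose $\alpha>1$. By H\"older's inequality,
\[
\int\pi_n\gamma_n^{\alpha-1}\dd h\leq Y_n^{1/\alpha}\left(\int\gamma_n^\alpha w_n\dd h\right)^\beta.
\]
The densities $\gamma_n$ are uniformly bounded, so by \eqref{eqn:bvm} the left side is $\int\gamma_n^\alpha\dd h+o_P(1)$. With \eqref{eqn:prior} we obtain $Y_n^{1/\alpha}\geq y^{1/\alpha}-o_P(1)$, and hence $\liminf_n\E Y_n^{1/\alpha}\geq y^{1/\alpha}$.

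Suppose $\alpha<1$, and let $e_n=(\pi_n-\gamma_n)_+$. Then
\[
Y_n\leq\int\gamma_n^\alpha w_n^{1-\alpha}\dd h+C\int e_n^\alpha\dd h.
\]
The first term is bounded and tends to $y$ in probability. For the second, the choice of $b$ makes $(1+|h|)^{-b\alpha/(1-\alpha)}$ integrable. The H\"older and Cauchy--Schwarz inequalities give
\begin{align*}
\E\left(\int e_n^\alpha\dd h\right)^{1/\alpha}&\leq C\,\E\int(1+|h|)^be_n\dd h\\
&\leq C\left(\E\int e_n\dd h\right)^{1/2}\left(\E\int(1+|h|)^{2b}\pi_n\dd h\right)^{1/2},
\end{align*}
which tends to $0$ by \eqref{eqn:moment} and \eqref{eqn:bvm}. By Minkowski's inequality in $L^{1/\alpha}$, we have $\limsup_n\E Y_n^{1/\alpha}\leq y^{1/\alpha}$.

Note that $y^{1/\alpha}=(J_G/c_\alpha)^\beta$ and that $\beta$ has the sign of $\alpha-1$. In both cases \eqref{eqn:lower} follows from \eqref{eqn:weak} and \eqref{eqn:potential}.
\end{proof}

We will verify (A4) by minimum distance estimation.

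\begin{lemma}\label{lem:estimator}
Let $\Theta_0\subset\Theta$ be compact, and let $g$ be a continuous map from a neighborhood of $\Theta_0$ to $\ell^2$. Suppose that statistics $T_n$ satisfy $\sup_n\E_\theta\|\sqrt n(T_n-g(\theta))\|^b<\infty$ for all $b>0$ and $\theta\in\Theta_0$. Let $\hat\theta_n$ be a measurable minimizer of $\|T_n-g(\cdot)\|$ on $\Theta_0$. Then \eqref{eqn:estimator} holds at every $\theta\in\Theta_0$ at which $g$ has an injective derivative and $g(\theta')\neq g(\theta)$ for all $\theta'\in\Theta_0\setminus\{\theta\}$.
\end{lemma}

\begin{proof}
By compactness there is $c(\theta)>0$ with $\|g(\theta')-g(\theta)\|\geq c(\theta)|\theta'-\theta|$ on $\Theta_0$. Thus $c(\theta)|\hat\theta_n-\theta|\leq2\|T_n-g(\theta)\|$.
\end{proof}

\section{Memoryless sources}\label{sec:iid}

\subsection{The expansion up to the critical order}
In this section $U$ is open and $p_{n,\theta}=p_\theta^{\otimes n}$.

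\begin{definition}[$r$-regular family]\label{def:regular}
Let $2\leq r<\infty$. The family $\{p_\theta\}$ is $r$-regular on $\Theta$ if
\begin{enumerate}
\item[(i)] the map $\theta\mapsto f_\theta=p_\theta^{1/r}$ from $U$ to $L^r(\nu)$ is locally Lipschitz, and
\item[(ii)] for almost every $\theta\in\Theta$, no other point of $\Theta$ gives the same distribution.
\end{enumerate}
\end{definition}

Let $\theta$ be a point of differentiability of $f$. Since $f\geq0$, its derivative vanishes on $\{f_\theta=0\}$. We may therefore write $\nabla f_\theta=r^{-1}f_\theta S_\theta$, which defines the {\it score} $S_\theta$. Differentiating $\|f_\theta\|_r^r=1$ gives $\E_\theta S_\theta=0$, and by (i) the moment $\E_\theta|S_\theta|^r$ is locally bounded. The Fisher information is $I(\theta)=\E_\theta S_\theta S_\theta^\top$. Conversely, if $p_\theta(x)$ is positive and $C^1$ in $\theta$, a local bound on $\E_\theta|\nabla\log p_\theta|^r$ implies (i), by integration along segments.

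\begin{theorem}[Main theorem]\label{thm:iid}
Let the family be $r$-regular on the compact set $\Theta\subset\R^d$, with $J>0$. For every $\alpha\in(0,\infty)\setminus\{1\}$ with $d(1-1/\alpha)\leq r$,
\[
{\bf R}_{\alpha,n}=\frac d2\log\frac n{2\pi}+\log\int_\Theta\sqrt{\det I(\theta)}\dd\theta-\frac d2\,\frac{\log\alpha}{\alpha-1}+o(1).
\]
\end{theorem}

\begin{proof}
We verify Assumption \ref{ass:main}. Recall Rosenthal's inequality \cite{R70}: for independent centered copies $\xi_i$ of a random vector $\xi$ in $\R^d$ and $t\geq2$,
\begin{equation}\label{eqn:rosenthal}
\E\left|n^{-1/2}\sum_{i=1}^n\xi_i\right|^t\leq C_{t,d}\left\{(\E|\xi|^2)^{t/2}+n^{1-t/2}\E|\xi|^t\right\}.
\end{equation}

The map $\theta\mapsto f_\theta^{\otimes n}$ is locally Lipschitz. At points of differentiability of $f$ its gradient is
\[
r^{-1}\sqrt n\,f_\theta^{\otimes n}\,W_\theta,\qquad W_\theta=n^{-1/2}\sum_{i=1}^nS_\theta(X_i).
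\]
By \eqref{eqn:rosenthal}, $\E_\theta|W_\theta|^r\leq C$ almost everywhere in a fixed neighborhood of $\Theta$. So $f_\theta^{\otimes n}$ is $C\sqrt n$-Lipschitz on every cube in this neighborhood, which is the first part of (A3). When $\alpha>1$, (A1) now follows from \eqref{eqn:norm} and Theorem \ref{thm:sobolev}. When $\alpha<1$, apply the same argument at an order $\alpha'>1$ with $d(1-1/\alpha')\leq r$ and use monotonicity in the order.

For the second part of (A3), let $\tau_n(\theta)=\E_\theta[|S_\theta|^r;|S_\theta|>\sqrt n]$. Split each score according to whether $|S_\theta|\leq\sqrt n$ and center both parts, so that $W_\theta=W'+W''$. Applying \eqref{eqn:rosenthal} with $t=2r$ and $t=r$ gives
\[
\E_\theta|W'|^{2r}\leq C(1+n^{1-r/2})\leq C,\qquad\E_\theta|W''|^r\leq C\tau_n(\theta).
\]
By the Cauchy--Schwarz and Markov inequalities,
\[
\E_\theta[|W_\theta|^r;|W_\theta|>N]\leq C\left(N^{-r/2}+\tau_n(\theta)\right).
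\]
The functions $\tau_n$ are locally bounded and decrease to $0$ almost everywhere. Almost every $\theta$ is a Lebesgue point of all of them, and there
\[
\limsup_{n\to\infty}\int_B\tau_n(\theta+h/\sqrt n)\dd h\leq\inf_k|B|\,\tau_k(\theta)=0.
\]
This completes the proof of (A3).

For $r>2$ the map $u\mapsto|u|^{r/2}$ is Fr\'echet differentiable from $L^r$ to $L^2$. Hence, for all $r\geq2$ and almost every $\theta$, the map $\sqrt{p_\theta}$ is differentiable in $L^2$ with derivative $\frac12S_\theta\sqrt{p_\theta}$. Differentiability in quadratic mean implies the expansion in (A2) with $\Delta_n=W_\theta$ \cite[Theorem 7.2]{V98}.

For (A4), let $\{A_j\}_{j\geq1}$ be a countable algebra generating the $\sigma$-field. Put $\psi=(2^{-j}{\bf 1}_{A_j})_j$, $g(\theta)=\E_\theta\psi$ and $T_n=n^{-1}\sum_i\psi(X_i)$. The moment condition in Lemma \ref{lem:estimator} follows by applying \eqref{eqn:rosenthal} to each coordinate. The map $g$ is continuous and determines the distribution. At a point of differentiability of $f$, its derivative in the direction $h$ is $\E_\theta[\psi\,(h\cdot S_\theta)]$, and this vanishes only if $h^\top I(\theta)h=0$. So the lemma, with $\Theta_0=\Theta$, gives (A4). The result now follows from Theorem \ref{thm:limit}.
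\end{proof}

\subsection{Beyond the critical order}
Let $\alpha>1$, $s=d\beta$ and $\Theta=[0,1]^d$, and let $\xi$ be a standard normal vector in $\R^d$. In both constructions below a measuring instrument is chosen at random and reported with the measurement, as in the well-known example of Cox \cite{C58}.

\begin{proposition}[Necessity of the moment condition]\label{prop:infinite}
Let one observation be $(\sigma,\theta+\sigma\xi)$, where $\sigma>0$ is independent of $\xi$, has a known law, and satisfies $\E\sigma^{-2}<\infty$. If $\E_\theta|S_\theta|^s<\infty$ then \eqref{eqn:expansion} holds. Otherwise ${\bf R}_{\alpha,n}=\infty$ for every $n$.
\end{proposition}

\begin{proof}
The score is $\xi/\sigma$, so the first statement is Theorem \ref{thm:iid} with $r=\max\{2,s\}$. Suppose that $\E\sigma^{-s}=\infty$, and let $\phi_\sigma$ be the density of $\sigma\xi$ given $\sigma$. For $\sigma\leq1$ and $y\in\Theta$ we have $\int_\Theta\phi_\sigma(y-\theta)^\alpha\dd\theta\geq c\,\sigma^{d-d\alpha}$ with $c>0$. The uniform prior $w$ thus satisfies, for one observation,
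\[
e^{\varphi_\alpha(w)}\geq c^{1/\alpha}\,\E[\sigma^{-s};\sigma\leq1]=\infty.
\]
Hence ${\bf R}_{\alpha,n}\geq{\bf R}_{\alpha,1}=\infty$.
\end{proof}

\begin{remark}
If $1/\sigma$ has a power tail, then ${\bf D}_\alpha(p_\theta\|p_{\theta'})=\infty$ for all $\theta\neq\theta'$ in this model. So \eqref{eqn:expansion} can hold although no two members of the family are at finite divergence from each other.
\end{remark}

One might hope that \eqref{eqn:expansion} survives beyond the critical order as long as the redundancy is finite. The next result shows that even the logarithmic rate can fail.

\begin{theorem}[Arbitrary sublinear growth]\label{thm:growth}
Let $2\leq r<d(1-1/\alpha)$ and let $0<\rho_n=o(n)$. There is an $r$-regular family on $[0,1]^d$, with constant positive definite Fisher information, such that ${\bf R}_{\alpha,n}<\infty$ for every $n$ and ${\bf R}_{\alpha,n}\geq\rho_n$ for infinitely many $n$.
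\end{theorem}

\begin{proof}
Let $A=2e\,3^d$. Choose $n_1<n_2<\cdots$ such that the integers $k_l=\lceil\rho_{n_l}\rceil+1$ satisfy $A\sum_lk_l/n_l\leq\frac12$. Divide the positive integers into consecutive blocks $\mathcal B_l$ of sizes $k_l$, and let $\varepsilon_j=A/n_l$ for $j\in\mathcal B_l$. Then $\sum_j\varepsilon_j\leq\frac12$. Starting from $N_1=1$, choose integers $m_j\geq2$ recursively so that
\[
m_j^{s-r}\geq N_j^r,\qquad m_j^s\geq2Ak_l\quad(j\in\mathcal B_l),\qquad N_{j+1}=N_jm_j.
\]
Put $\eta_j=\varepsilon_jm_j^{-s}$ for $j\geq1$ and $\eta_0=1-\sum_{j\geq1}\eta_j$. One observation consists of an index $j$, drawn with probability $\eta_j$, and the measurement
\[
Y=\theta+\xi\quad(j=0),\qquad Y=N_j\theta+\xi/m_j\bmod\mathbb Z^d\quad(j\geq1).
\]

Given $j\geq1$, the score is a conditional expectation of $N_jm_j\xi$. Since $\sum_j\eta_j(N_jm_j)^r\leq\sum_j\varepsilon_j$, its $r$-th moment is bounded. The Fisher information is constant by translation invariance. The instrument $j=0$ makes it positive definite and makes the family identifiable. Thus the family is $r$-regular.

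Given $j\geq1$, the density of $Y$ on the torus is at most $Cm_j^d$. By Jensen's inequality, this instrument contributes at most $\eta_j(Cm_j^d)^\beta\leq C\varepsilon_j$ to $e^{\varphi_\alpha(w)}$, for every prior $w$. The contribution of $j=0$ is bounded as well. By Theorem \ref{thm:capacity} we have ${\bf R}_{\alpha,1}<\infty$, and product densities give ${\bf R}_{\alpha,n}\leq n{\bf R}_{\alpha,1}$.

Now fix $l$ and write $n=n_l$ and $k=k_l$. Let $E$ be the event that each instrument in $\mathcal B_l$ is used exactly once. Since $k\leq n/2$ and $\sum_{j\in\mathcal B_l}\eta_j\leq1/(2n)$,
\[
\PP(E)\geq\frac12\left(\frac n2\right)^k\prod_{j\in\mathcal B_l}\eta_j.
\]
Let $w$ be uniform on the $M=\prod_{j\in\mathcal B_l}m_j^d$ points
\[
\theta=\sum_{j\in\mathcal B_l}z_j/N_{j+1},\qquad z_j\in\{0,\dots,m_j-1\}^d.
\]
For such a point, $N_j\theta\bmod\mathbb Z^d$ lies in $(z_j+[0,1)^d)/m_j$. A measurement with instrument $j$ therefore satisfies $\lfloor m_jY\rfloor=z_j$ with probability at least $3^{-d}$. Conditionally on $E$, we can thus recover $\theta$ with probability at least $3^{-dk}$. Taking the maximum below over the support of $w$, we get
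\[
e^{\varphi_\alpha(w)}\geq M^{-1/\alpha}\int\max_\theta p_{n,\theta}\dd\nu^{\otimes n}\geq M^\beta\,3^{-dk}\,\PP(E)\geq\frac12\prod_{j\in\mathcal B_l}\frac{n\varepsilon_j}{2\cdot3^d}=\frac{e^k}2.
\]
Since $0<\beta<1$, \eqref{eqn:weak} gives ${\bf R}_{\alpha,n}\geq k-\log2\geq\rho_n$.
\end{proof}

\subsection{Examples}
The Jeffreys integral is invariant under reparameterization, and Theorem \ref{thm:iid} allows $I(\theta)$ to degenerate. We may therefore choose coordinates in which the score has bounded moments up to the boundary.

\begin{example}[Finite simplex]\label{eg:simplex}
Write a probability vector $v$ of length $k$ in stick-breaking form: $v_j=t_j\prod_{i<j}(1-t_i)$, with $t_k=1$. For $j<k$ let
\[
t_j=\frac{|\theta_j|^r}{|\theta_j|^r+|1-\theta_j|^r},\qquad\theta\in\R^{k-1}.
\]
Each $v_j^{1/r}$ is locally Lipschitz, and $\Theta=[0,1]^{k-1}$ is mapped onto the closed simplex. As $r$ is arbitrary, we recover the theorem of \cite{YAV18}, and see that its formula also holds for $0<\alpha<1$.
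\end{example}

\begin{example}[Gaussian mixtures]
Let $p=\sum_{j=1}^kv_j\phi(\cdot-\mu_j)$, where $\phi$ is the standard normal density on $\R^m$, $\mu_j\in[-1,1]^m$, and $v$ is parameterized as in Example \ref{eg:simplex}. Here $d=km+k-1$. The function $p^{1/r}$ is the $\ell^r$ norm of the vector $(v_j^{1/r}\phi(\cdot-\mu_j)^{1/r})_j$, so it is locally Lipschitz in $L^r$. Let $\Theta$ be the set on which the first coordinates of the $\mu_j$ are non-decreasing. Gaussian densities with distinct centers and their first derivatives are linearly independent. So almost every parameter is identifiable and has non-singular information. Hence \eqref{eqn:expansion} holds for every $\alpha$, with coinciding centers and vanishing weights included in the supremum \eqref{eqn:redundancy}.
\end{example}

\section{Markov and hidden Markov sources}\label{sec:markov}
Consider a stationary Markov chain on $k\geq2$ states. Either the chain is observed directly, and $d=k(k-1)$, or it is observed through an unknown memoryless channel with $m\geq2$ outputs, and $d=k(k-1)+k(m-1)$. Write each row of the transition and emission matrices in stick-breaking form with $t_j=\sin^2\theta_j$, so that $\theta\in U=[0,\pi/2]^d$. In the Markov case let $\Theta=U$. In the hidden case let $\Theta$ be the part of $U$ on which the probability of emitting the first symbol is non-decreasing in the state. This only fixes the labels of the states.

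We use two known facts. First, at an interior point $\theta$ of $U$ there is a matrix $I(\theta)$, the Fisher information rate, such that under $\theta$
\begin{equation}\label{eqn:brr}
n^{-1/2}\nabla\log p_{n,\theta}\Rightarrow N(0,I(\theta)),\qquad n^{-1}\nabla^2\log p_{n,\theta_n}\to-I(\theta)\text{ in probability},
\end{equation}
for any possibly random sequence $\theta_n$ that tends to $\theta$ almost surely. See \cite{B61} for Markov chains and \cite[Lemmas 1 and 2]{BRR98} for the hidden case. Second, for $\ell$ large enough, the law $g(\theta)$ of $\ell$ consecutive observations determines almost every $\theta$, up to relabeling in the hidden case \cite[Theorem 6]{AMR09}. For Markov chains this is clear with $\ell=2$.

\begin{theorem}\label{thm:markov}
For every $\alpha\in(0,\infty)\setminus\{1\}$, the expansion \eqref{eqn:expansion} holds for the class of all stationary Markov chains on $k$ states, and for the class of all stationary hidden Markov sources with $k$ states and $m$ outputs. In both cases $0<J<\infty$.
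\end{theorem}

\begin{proof}
We first prove (A1), allowing arbitrary initial laws. The probability of a path of states and outputs is the initial probability times
\[
\prod_{j=1}^dt_j^{a_j}(1-t_j)^{b_j},\qquad a_j+b_j\leq n.
\]
Consider one factor as $\theta_j$ ranges over a closed interval of length at most $n^{-1/2}$. The maximum is attained at an endpoint or at $\hat t=a_j/(a_j+b_j)$. In the latter case let $\theta'$ be the point of the interval nearest to $\pi/4$, and let $t'=\sin^2\theta'$. Then $|\hat t-t'|\leq n^{-1/2}\sin2\theta'$. Bounding relative entropy by the $\chi^2$ divergence, we see that the logarithm of the ratio of the values at $\hat t$ and $t'$ is at most
\[
\frac{n(\hat t-t')^2}{t'(1-t')}\leq4.
\]
So all sources in a cube of side $n^{-1/2}$ are dominated by $ke^{4d}$ times the sum of at most $3^d$ fixed sources with uniform initial law. The domination persists after summing over hidden paths. This gives (A1) with $C_0=k(3e^4)^d$.

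The boundary of $U$ is covered by $O(n^{(d-1)/2})$ such cubes. By \eqref{eqn:union}, the sources with boundary parameters do not affect the limit of $n^{-d/2}{\bf K}_n(\Theta)$, whichever initial laws are allowed there. We may thus define $p_{n,\theta}$ with the unique stationary law in the interior and the uniform initial law on the boundary.

Condition (A2) follows from \eqref{eqn:brr} and Taylor's theorem. On a compact subset of the interior, the score of the complete path is a bounded initial term plus a martingale with bounded increments. Its moment of order $t$ is thus $O(n^{t/2})$ for every $t\geq1$. The observed score is its conditional expectation and obeys the same bounds. Taking $t=r$ and $t=r+1$ gives (A3) for every $r$.

The map $g$ is real analytic in the interior of $U$. If its derivative had rank less than $d$ everywhere, the constant rank theorem would give an open set of parameters with infinite fibers. This contradicts identifiability, so by analyticity the derivative is injective almost everywhere. Let $T_n$ be the empirical distribution of blocks of length $\ell$. It is an average of a bounded function of a finite uniformly ergodic chain. Hence all moments of $\sqrt n(T_n-g(\theta))$ are bounded, uniformly on compact subsets of the interior. Lemma \ref{lem:estimator}, applied on such subsets of $\Theta$, gives (A4).

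By Theorem \ref{thm:limit}, it remains to show that $J>0$. Let the derivative $Dg(\theta)$ be injective, and suppose that $I(\theta)h=0$ for some $h\neq0$. By (A2), the total variation distance between $p_{n,\theta}$ and $p_{n,\theta+th/\sqrt n}$ tends to $0$ for every $t$. Under these two laws, the means of $\sqrt nT_n$ differ by $t\,Dg(\theta)h+o(1)$, while the variances are asymptotically bounded independently of $t$. For large $t$ this contradicts Chebyshev's inequality. So $\det I>0$ almost everywhere.
\end{proof}

\begin{example}[Markov chains]
For a transition matrix $(A_{ij})$ with stationary law $\mu$, the information rate is block diagonal, and its $i$-th block is $\mu_i$ times the multinomial information of the $i$-th row. Thus
\[
J=\int\prod_{i=1}^k\mu_i^{(k-1)/2}\prod_{i,j=1}^kA_{ij}^{-1/2}\dd A,
\]
where $\mathrm{d}A$ is Lebesgue measure on the off-diagonal entries. For $k=2$ this equals $4\int_0^1\int_0^1(2-x^2-y^2)^{-1}\dd x\dd y=4\mathsf G$, where $\mathsf G$ is Catalan's constant. So for binary Markov sources
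\[
{\bf R}_{\alpha,n}=\log\frac{2\mathsf Gn}{\pi}-\frac{\log\alpha}{\alpha-1}+o(1).
\]
\end{example}

\section{Conclusion}\label{sec:conclusion}
We determined the minimax R\'enyi redundancy, through the constant term, for general memoryless families and for Markov and hidden Markov sources. For memoryless families the behavior changes at the order $d/(d-r)$, as summarized in Table \ref{tab:summary}.

\begin{table}[h!]
\centering
\begin{tabular}{|p{4.4cm}|p{6.6cm}|}\hline
{\bf Range} & {\bf Behavior of ${\bf R}_{\alpha,n}$}\\ \hline
$d\leq r$ & \eqref{eqn:expansion} holds for every $\alpha$ (Theorem \ref{thm:iid})\\ \hline
$d>r$ and $\alpha\leq d/(d-r)$ & \eqref{eqn:expansion} holds (Theorem \ref{thm:iid})\\ \hline
$d>r$ and $\alpha>d/(d-r)$ & can be infinite (Proposition \ref{prop:infinite}), or finite and infinitely often above any given sublinear rate (Theorem \ref{thm:growth})\\ \hline
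\end{tabular}
\caption{The R\'enyi redundancy of $r$-regular families with $J>0$.}
\label{tab:summary}
\end{table}

Several questions remain. Our use of almost everywhere convergence gives no rate for the error in \eqref{eqn:expansion}, and for singular models the rate should depend on the singularities. The upper bound is not constructive, so it would be useful to find efficient sequential codes that attain it. Finally, the constant in Theorem \ref{thm:sobolev} depends on the dimension, and we do not know how fast $d$ may grow with $n$.

\section*{Appendix}
\begin{proof}[Proof of Lemma \ref{lem:lan}]
By (A2), $Z_n(h)-Z_n^*(h)\to0$ in $\PP_0$-probability, and $Z_n(h)$ converges in law to $Z(h)=\exp(h\cdot\Delta-\frac12h^\top Ih)$. Since $\E_0Z_n(h)\leq1=\E Z(h)$, Fatou's lemma gives $\E_0Z_n(h)\to1$. Hence the sequence $Z_n(h)$ is uniformly integrable. It follows that, for each $N$,
\[
\E_0\left[|Z_n(h)-Z_n^*(h)|;\ |\Delta_n|\leq N\right]\to0.
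\]
This expectation is at most $1+e^{N|h|}$, so its integral over a cube also tends to $0$. Since $\Delta_n$ is tight, (i) follows.

For (ii), let $\psi$ be bounded and continuous. Note that $\PP_h(p_0=0)=1-\E_0Z_n(h)\to0$. By (i) and uniform integrability,
\[
\E_h\psi(V_{n,h})=\E_0[Z_n(h)\psi(V_{n,h})]+o(1)\to\E\left[Z(h)\,\psi\left(\int_{[-a,a]^d}\frac{Z(h+u)}{Z(h)}\dd u\right)\right].
\]
We have $Z(h+u)/Z(h)=\exp(u\cdot(\Delta-Ih)-\frac12u^\top Iu)$, and $\Delta-Ih\sim N(0,I)$ under the law with density $Z(h)$. So the limit is $\E\psi(V_a)$.
\end{proof}

\end{document}
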